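# Projective duality without differentiability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sikorav and McKay proved projective duality for pseudoholomorphic curves in smooth tame elliptic planes. We prove duality, biduality and the Plücker formulas in every compact four-dimensional topological projective plane. No smooth structure, elliptic equation or symplectic form is assumed. A regularity theorem shows that in a tame elliptic plane our curves are exactly the pseudoholomorphic ones. The result also covers Lipschitz almost complex structures and planes that cannot be made smooth. As an application, we construct a compact four-dimensional plane with no closed oval.

## 1. Introduction

### Previous results

Let $(V,E)$ be a tame elliptic projective plane, for instance $\mathbb{CP}^2$ with a smooth tame almost complex structure. Gromov [G] showed that its $E$-lines form a projective plane. Sikorav [S] proved that the space $V^*$ of lines carries a tame elliptic structure $E^*$, that the dual of an $E$-curve is an $E^*$-curve, and that biduality and the Plücker formulas hold.

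McKay [M1] found this duality independently. In [M2] he extended it to smooth immersed curves in smooth projective planes. These are the most general duality theorems I know, and they depend on differentiating the incidence relation.

For Lipschitz almost complex structures, Ivashkovich and Shevchishin [IS2] proved positivity of intersections and the genus formula. In four-dimensional topological planes, the only theory of curves I know is that of closed ovals, the case of degree two, due to Buchanan, Hähl and Löwen [BHL].

### Definitions

A **plane** is a projective plane $(P,\mathcal L)$ whose point and line spaces are compact Hausdorff, whose operations of joining and intersecting are continuous, and which has $\dim P=4$. Write $q^*\subset\mathcal L$ for the pencil of lines through $q$. The pencils are the lines of the dual plane. Write $\pi_q(p)=pq\in q^*$ for projection from $q$. Lines and pencils are 2-spheres, oriented as in §2.

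Let $S$ be a connected oriented topological surface without boundary. Let $f:S\to P$ be continuous, with $f^{-1}(L)$ discrete for every line $L$. If $f(s)\in L$, the intersection number is the local degree
$$i_s(f,L)=\deg_s(\pi_q\circ f),\qquad q\in L\setminus\{f(s)\}.$$
If $f(s)\notin L$, put $i_s(f,L)=0$.

- The map $f$ is **positive** if $i_s(f,L)>0$ whenever $f(s)\in L$.
- Its **multiplicity** at $s$ is then $m(s)=\min_{L\ni f(s)}i_s(f,L)$.
- A line $L$ is a **tangent** at $s$ if $i_s(f,L)>m(s)$.
- A **curve** is a positive map with at most one tangent at each $s\in S$.

### New results

**Theorem A.** *Let $f:S\to P$ be a curve in any plane.*

1. *There is exactly one tangent $T(s)$ at each $s$. The map $f^*=T:S\to\mathcal L$ is continuous and is a curve in the dual plane. With $n(s)=i_s(f,T(s))-m(s)$, we have*
$$m^*=n,\qquad n^*=m,\qquad f^{**}=f.$$

2. *Let $S$ be closed of genus $g$. The degree $d=\sum_s i_s(f,L)$ is independent of $L$. The sums $\kappa=\sum(m-1)$ and $\kappa^*=\sum(n-1)$ are finite. If $d^*$ is the degree of $f^*$, then*
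$$d^*=2d+2g-2-\kappa,\qquad d=2d^*+2g-2-\kappa^*.$$

3. *Suppose also that $f$ is injective with $m=1$, except at $\delta$ nodes (two preimages with $m=1$ and distinct tangents) and $\kappa$ cusps (one preimage, $m=2$, $n=1$). Then*
$$d^*=d(d-1)-2\delta-3\kappa,\qquad \kappa^*=3d(d-2)-6\delta-8\kappa.$$

**Theorem B.**

1. *In a tame elliptic projective plane $(V,E)$, the following are equivalent for a continuous map $f:S\to V$:*
   - *$f$ is positive;*
   - *$f$ is a curve;*
   - *for some complex structure on the oriented surface $S$, the map $f$ is an $E$-map whose image is not contained in a line.*

   *In this case $f^*$ is Sikorav's dual curve.*

2. *Let $J$ be a Lipschitz almost complex structure on $\mathbb{CP}^2$ tamed by the Fubini–Study form. The $J$-lines form a plane. Every $J$-holomorphic map from a connected Riemann surface, with image not contained in a line, is a curve.*

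Applied to $V$ and $V^*$, Theorem B(1) identifies Sikorav's duality of curves and his Plücker formulas as a special case of Theorem A. His assertion that $E^*$ is elliptic concerns derivatives and has no meaning in a general plane. I do not reprove it.

Theorem B also gives a converse to Bézout's theorem. Recall that an *oval* is a nonempty set meeting each line in at most two points, such that each of its points lies on exactly one line meeting it nowhere else.

**Corollary.** *Let $(V,E)$ be a tame elliptic projective plane.*

1. *Let $S$ be closed, and let $f:S\to V$ be continuous of homological degree $d>0$. If every line has at most $d$ preimages, then $f$ is an $E$-map for some complex structure on $S$.*
2. *Every closed oval is a smooth $E$-curve of degree two.*

In the standard plane, (2) is Buchanan's theorem [B], and statements like (1) for smooth submanifolds go back to Thom [T].

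The last theorem shows that Theorem A has content beyond smooth planes, and marks its limits.

**Theorem C.**

1. *There are planes which admit no structure of smooth projective plane and contain curves $S^2\to P$ of every degree $d\ge2$.*
2. *There is a positive map to a plane whose tangents admit no continuous selection. So "at most one tangent" cannot be dropped from Theorem A.*
3. *There is a plane containing no curve, even locally. In particular it contains no closed oval.*

By contrast, every compact two-dimensional projective plane contains a closed oval [PRS]. The proof of (3) uses Theorem A.

## 2. Topological preliminaries

We use these standard facts [CPP, Chapters 4 and 5]. In a plane, lines and pencils are 2-spheres. The spaces $P$ and $\mathcal L$ are simply connected 4-manifolds, and the flag space is a locally trivial bundle over each.

We can therefore orient all lines continuously, and likewise all pencils. The pairs $(q,L)$ with $q\notin L$ form a connected space. After reversing the pencils if necessary, **every perspectivity $\pi_q:L\to q^*$ preserves orientation**. This convention is self-dual.

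### Intersection numbers

Moving $q$ in the connected set $L\setminus\{f(s)\}$ shows that $i_s(f,L)$ is independent of $q$.

Let $D\subset S$ be a closed disc, or all of $S$ if $S$ is closed. If $f(\partial D)\cap L=\emptyset$, then
$$\sum_{s\in D}i_s(f,L')\quad\text{is constant for }L'\text{ near }L.\tag{1}$$
Indeed, choose $q'\in L'\setminus f(D)$ depending continuously on $L'$. The sum is the Brouwer degree of $\pi_{q'}f|_D$ over $L'$.

For positive $f$, we obtain the following consequence. If $L_j\to L$ and finite sets $A_j\subset S$ converge to $\{s\}$, then
$$\sum_{t\in A_j}i_t(f,L_j)\le i_s(f,L)\quad\text{for large }j.\tag{2}$$
In particular, if $i_s(f,L)$ has the same value for all lines through $f(s)$ except possibly one, then there is at most one tangent at $s$.

### Branched maps and turning numbers

Call a continuous map of oriented surfaces *branched* if it has discrete fibres and positive local degrees. Such a map is open. By Stoïlow's theorem, in any oriented chart centred at the image of $s$, it has the form $t\mapsto t^k$ for some oriented chart $t$ centred at $s$.

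If $f$ is positive, each $\pi_qf$ is branched off $f^{-1}(q)$, with local degrees at least $m$. Hence $\Sigma=\{m>1\}$ is closed and discrete.

Write $\operatorname{wind}$ for winding number about $0$. For a locally injective loop $\beta:\mathbb R/2\pi\mathbb Z\to\mathbb C$, define its *turning number* by
$$\tau(\beta)=\operatorname{wind}\big(\beta(\theta+\varepsilon)-\beta(\theta)\big),\qquad \varepsilon>0\text{ small}.$$

Let $\varphi$ be a branched map to $\widehat{\mathbb C}$ with $\deg_s\varphi=k$. Let $\gamma$ be a small positive circle about $s$ in any chart. Then
$$\tau(\varphi\gamma)=\begin{cases}k&\text{if }\varphi(s)\ne\infty,\\-k&\text{if }\varphi(s)=\infty.\end{cases}\tag{3}$$

To see this, write $\varphi=\varphi(s)+t^k$ or $\varphi=t^{-k}$. Put $u=t(\gamma(\theta))$ and $v=t(\gamma(\theta+\varepsilon))$. Contracting $\gamma(\theta)$ radially to $s$ shows that $\operatorname{wind}(v-u)=1$. The quotient $(v^k-u^k)/(v-u)$ is close to $ku^{k-1}$, so $v^k-u^k$ has winding number $k$. Dividing by $-(uv)^k$ gives the second case.

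### A substitute for the formula $\text{slope}=\Delta y/\Delta x$

Fix points $X\ne Y$ and put $W=XY$. Identify $X^*$ and $Y^*$ with $\widehat{\mathbb C}$, sending $W$ to $\infty$. Identify $W$ with $\widehat{\mathbb C}$, sending $X$ to $0$ and $Y$ to $\infty$. Choose all three identifications to preserve orientation.

Then $(x,y)=(\pi_Y,\pi_X):P\setminus W\to\mathbb C^2$ is a homeomorphism. The *slope* of a line $L\ne W$ is $a(L)=L\cap W$.

Locally any line can be written as $y=\text{const}$ in such coordinates. So $i_s(f,L)$ is the usual topological intersection number, with the sign for which two lines meet positively.

**Lemma 1.** *Let $(u,v)$ be a loop of pairs of distinct points of $P\setminus W$.*

*(a) If $x(u)\ne x(v)$ and $y(u)\ne y(v)$ throughout, then*
$$\operatorname{wind}a(uv)=\operatorname{wind}(y(v)-y(u))-\operatorname{wind}(x(v)-x(u)).$$

*(b) If $p\notin W$ is fixed and $x(u)=x(v)\ne x(p)$ throughout, then*
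$$\operatorname{wind}(y(v)-y(u))=\operatorname{wind}(a(pv)-a(pu))+\operatorname{wind}(x(v)-x(p)).$$

*Proof.* (a) The space of such pairs is $\mathbb C^2\times(\mathbb C\setminus0)^2$. It suffices to check two generators of its first homology. Take $u=(0,0)$.

For $v=(1,c)$, the map $c\mapsto a(uv)$ is a composite of perspectivities fixing $0$ and $\infty$. It sends the unit circle to a loop of winding number $1$. For $v=(c,1)$, it is a composite of perspectivities exchanging $0$ and $\infty$, and the winding number is $-1$.

(b) The pairs are parametrized by $x\ne x(p)$ and two distinct finite slopes. Again there are two generators.

For the first, fix $x$. The map from slope to $y$ is an orientation-preserving homeomorphism of $\mathbb C$, which gives the formula. For the second, fix $a(pu)=0$ and $a(pv)=1$. Then $y(u)=y(p)$, and the formula is (a) for the pair $(p,v)$. ∎

## 3. Duality

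**Lemma 2.** *Let $f$ be positive.*

*(a) Every limit of lines $f(s)f(t_j)$, with $t_j\to s$ and $t_j\ne s$, is a tangent at $s$. In particular, tangents exist.*

*(b) If $m(s)=1$, then $f$ is injective near $s$. Every limit of lines $f(t_j)f(t'_j)$, with $t_j\ne t_j'$ both tending to $s$, is then a tangent at $s$.*

*(c) If $t_j\to s$ and tangents $L_j$ at $t_j$ converge to $L$, then $L$ is a tangent at $s$.*

*Proof.* In (a), inequality (2) gives $i_s(f,L)\ge m(s)+1$ for any limit $L$. Limits exist by compactness. In (b), some projection of $f$ is a local homeomorphism at $s$, and (2) gives $i_s(f,L)\ge2$.

For (c), by (2) we may assume $t_j\ne s$. Suppose $i_s(f,L)=m$, where $m=m(s)$. Choose $q\in L\setminus\{f(s)\}$ and $q_j\in L_j$ with $q_j\to q$. Identify their pencils with one fixed line missing $q$.

In suitable charts, $\pi_qf(t)=t^m$ on $|t|\le1$. For large $j$, the branched map $\varphi=\pi_{q_j}f$ satisfies $|\varphi(t)-t^m|<1/4$ there.

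Let $U$ be the component of $\{|\varphi|<1/2\}$ containing $\{|t|^m<1/4\}$. It is relatively compact in the open unit disc. It is simply connected, because open maps satisfy the maximum principle. The map $\varphi$ from $U$ to the disc of radius $1/2$ is proper, of degree at most $m$. By Riemann–Hurwitz, its total branching is at most $m-1$.

But $U$ contains $s$ and $t_j$, where the local degrees are at least $m$ and $2$. This is a contradiction. ∎

Now let $f$ be a curve. By Lemma 2 and compactness of $\mathcal L$, the tangent $T(s)$ exists and is continuous in $s$. The secants in (a) and (b) converge to it.

**Lemma 3.** *For every $q\in P$, the map $\pi_qf$ extends to a branched map $f_q:S\to q^*$, with $f_q(s)=T(s)$ when $f(s)=q$. Moreover,*
$$\deg_s f_q=\begin{cases}m(s)&q\notin T(s),\\ m(s)+n(s)&q\in T(s)\setminus\{f(s)\},\\ n(s)&q=f(s).\end{cases}$$

*Proof.* The extension is continuous by Lemma 2(a). Its fibres are discrete, since $f_q^{-1}(L)\subset f^{-1}(L)$. The first two cases follow from the definitions.

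Let $q=f(s)$. Take a disc $D$ about $s$ meeting $f^{-1}(T(s))$ only at $s$, and a line $L\ne T(s)$ through $q$ close to $T(s)$. By (1),
$$\deg_s f_q=\sum_{t\in D\setminus\{s\}}i_t(f,L)=i_s(f,T(s))-m(s)=n(s).\qquad∎$$

**Proof of Theorem A(1).** If $q\in T(t)$, then either $f(t)=q$ or $t$ is a branch point of $f_q$. Hence $(f^*)^{-1}(q^*)$ is discrete for every $q$.

Fix $s$ and $X\in T(s)$. We compute $i_s(f^*,X^*)$. Choose $Y\notin T(s)$ and use the coordinates of §2.

In the dual plane, $W=XY$ is a point of the line $X^*$ other than $T(s)$. Projection from this point is the slope map $a$. Therefore, for a small circle $\gamma$ about $s$,
$$i_s(f^*,X^*)=\operatorname{wind}a(T(\gamma)).$$

The circle misses $\Sigma$ and $f^{-1}(W)$, and the tangents along it miss $X$ and $Y$. By Lemma 2 and compactness, the line joining $f\gamma(\theta)$ to $f\gamma(\theta+\varepsilon)$ converges uniformly to $T(\gamma(\theta))$ as $\varepsilon\to0$. Lemma 1(a) gives
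$$i_s(f^*,X^*)=\tau(f_X\gamma)-\tau(f_Y\gamma).$$

We evaluate this with (3) and Lemma 3. In both cases below, $f_X(s)=T(s)\ne W$ is a finite value.

- If $X\ne f(s)$, then $f(s)\notin W$, so $f_Y(s)$ is finite. The result is $(m+n)-m=n$.
- If $X=f(s)$, then $f_Y(s)=W=\infty$. The result is $n-(-m)=n+m$.

Thus $f^*$ is positive with multiplicity $n(s)$. Its only tangent at $s$ is the pencil $f(s)^*$, and $n^*(s)=m(s)$. Hence $f^*$ is a curve and $f^{**}=f$. ∎

## 4. The Plücker formulas

We follow the classical projection and discriminant arguments; compare [S, §6].

**Proof of Theorem A(2).** The degree is constant by (1). The sums $\kappa$ and $\kappa^*$ are finite because the singular sets of $f$ and $f^*$ are closed and discrete.

Choose $q\notin f(S)$. By Lemma 3 and the computation above, the degree $d$ map $f_q$ has total branching
$$\kappa+\sum_{s:\,q\in T(s)}n(s)=\kappa+d^*.$$
Riemann–Hurwitz gives the first formula. Applying it to $f^*$ gives the second. ∎

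**Proof of Theorem A(3).** Choose $Y$ outside $f(S)$ and outside the tangents at the nodes and cusps. Choose $W\ni Y$ which is not a branch value of $f_Y$ and contains no node. Choose $X\in W\setminus\{Y\}$.

For $c\in\mathbb C$, list $f_Y^{-1}(c)$ with multiplicities as $s_1,\dots,s_d$, and put
$$\Delta(c)=\prod_{j\ne k}\big(y(f(s_j))-y(f(s_k))\big).$$
This function is continuous and has finitely many zeros.

As $c\to\infty$, the points $f(s_j)$ are single-valued and tend to distinct points of $W\setminus\{Y\}$. By Lemma 1(b), each factor winds once on a large circle. So the local winding numbers at the zeros add up to $d(d-1)$. There are three kinds of contribution.

*A node $p$.* The slopes from $p$ to the two branches tend to distinct finite values. By Lemma 1(b), each of the two vanishing factors winds once. The contribution is $2$.

*A cusp $p$.* Choose a chart $t$ with $x(f(t))-x(p)=t^2$. By Lemma 3, $t\mapsto a(f_p(t))$ is an orientation-preserving local homeomorphism. By Lemma 1(b), $y(f(t))-y(f(-t))$ winds $1+2$ times as $t$ goes round once. There are two such factors, and $c$ goes round twice. The contribution is $3$.

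*A point $s$ with $Y\in T(s)$.* Here $m=1$ and $x\circ f=\text{const}+t^k$, with $k=n(s)+1$. Since $X\notin T(s)$, the map $y\circ f$ is an orientation-preserving local homeomorphism. Each of the $k(k-1)$ vanishing factors winds once while $c$ goes round $k$ times. The contribution is $n(s)$. These contributions add up to $d^*$.

Hence $d(d-1)=2\delta+3\kappa+d^*$. Part (2) gives $\kappa^*-\kappa=3(d^*-d)$, and the second formula follows. ∎

**Lemma 4.** *A closed oval $O$ in a plane, suitably oriented, is a curve of degree two with $m=1$.*

*Proof.* By [BHL] (see also [CPP, §55]), $O$ is homeomorphic to $S^2$. Let $L_p$ be the line meeting $O$ only at $p$. The map $\pi_p:O\setminus\{p\}\to p^*\setminus\{L_p\}$ is a continuous bijection. By invariance of domain it is a homeomorphism.

The pairs of distinct points of $O$ form a connected space, so one orientation of $O$ makes all these maps orientation-preserving. Every secant then has intersection number $1$ at both its points. Since $pp'\to L_p$ as $p'\to p$, (1) gives $i_p(O,L_p)=2$. ∎

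## 5. Pseudoholomorphic planes

We use the following facts from [S, §§1–3] about a tame elliptic projective plane.

- Each fibre $E_v$ is a closed surface of oriented 2-planes in $T_vV$. Its nonzero tangent vectors at $\Pi$ are isomorphisms $\Pi\to T_vV/\Pi$. Each nonzero vector lies in exactly one plane of $E_v$, and distinct planes of $E_v$ meet positively.
- The $E$-lines form a smooth projective plane. Each $\Pi\in E$ is tangent to a unique line, which depends smoothly on $\Pi$.
- Each $\Pi\in E$ has a complex structure $j_\Pi$, depending smoothly on $\Pi$. An *$E$-map* is a $C^1$ map from a Riemann surface whose differential is everywhere zero or complex linear onto some $(\Pi,j_\Pi)$. The Gauss maps of immersed $E$-maps are pseudoholomorphic for a smooth almost complex structure on $E$.
- An $E$-map from a connected surface, with image not contained in a line, meets each line at isolated points with positive intersection numbers.

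We also need a standard estimate.

**Lemma 5.** *Let $G\in W^{1,2}_{\rm loc}$ on the punctured unit disc satisfy*
$$|G|\le C,\qquad |G_{\bar t}|\le k|G_t|+C,\qquad k<1.$$
*Then $G$ extends to a Hölder function on $|t|\le1/2$, with exponent and norm controlled by $k$ and $C$.*

*Proof.* We use the Beltrami theory in [AIM, Chapters 3 and 5]. Write $G_{\bar t}=\mu G_t+\psi$, with $|\mu|\le k$ and $|\psi|\le C$. This equation has a solution $G_0$ on the full disc with controlled $W^{1,r}$ norm, for some $r=r(k)>2$.

By Stoïlow factorization, $G-G_0=\Phi\circ\chi$. Here $\chi$ is a quasiconformal homeomorphism of the disc fixing $0$, and $\Phi$ is bounded and holomorphic off $0$. Riemann's removability theorem, Cauchy's estimate and Mori's Hölder estimate finish the proof. ∎

### Proof of Theorem B(1)

By the last fact above, it suffices to show that a positive map $f$ is both a curve and an $E$-map.

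Fix $s$, and put $p=f(s)$ and $m=m(s)$. Choose $L\ni p$ with $i_s(f,L)=m$, and choose $Y\in L\setminus\{p\}$. Take smooth oriented coordinates $(z,w)$ centred at $p$, where $z$ is $\pi_Y$ in an oriented chart. The lines through $Y$ are vertical.

The nonvertical planes of $E_v$ are graphs of maps $\xi\mapsto\zeta\xi+\eta\bar\xi$. Positivity gives $|\eta-\eta'|<|\zeta-\zeta'|$ for distinct planes, and ellipticity then gives $|d\eta|<|d\zeta|$. So $\zeta$ is a proper injective local diffeomorphism from this set of planes to $\mathbb C$. The planes are therefore given by
$$\eta=h(v,\zeta),\qquad \zeta\in\mathbb C,$$
with $h$ smooth and $\|D_\zeta h\|<1$.

*Step 1: the case $m=1$.* Near $s$, the map $f$ parametrizes a continuous graph $w=F(z)$.

The function $F$ is Lipschitz near $0$. Otherwise there are chords shrinking to $p$ whose directions converge to a vertical vector. A subsequence of the corresponding lines converges smoothly to a line tangent to that vector. This line is $L$, contradicting Lemma 2(b).

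At every point where $F$ is differentiable,
$$F_{\bar z}=h(z,F,F_z).\tag{4}$$
Indeed, take the line through this point of the graph with $\zeta=F_z$. If (4) failed, the difference of the two differentials would be nonzero and antilinear. The intersection number would be $-1$.

Thus (4) holds almost everywhere. Since $dF$ is bounded, the difference quotients of $F$ satisfy the hypotheses of Lemma 5 uniformly on a small disc. Hence $F\in C^{1,\alpha}$ near $0$, and $F$ is smooth by Schauder theory.

*Step 2: arbitrary $m$.* Choose a chart $t$ at $s$ with $z\circ f=t^m$. By Step 1, for small $t\ne0$ the map is locally the graph of a smooth solution $F$ of (4). Regard $dF$ as a single-valued function of $t\neq0$.

The line with the same tangent plane as the graph at $f(t)$ is a limit of secants. By Lemma 2(a), it is a tangent in our sense. If $dF$ were unbounded as $t\to0$, these lines would accumulate at $L$, contradicting Lemma 2(c). So $dF$ is bounded.

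Differentiating (4) shows that each real partial derivative $G$ of $F$ satisfies $|G_{\bar z}|\le k|G_z|+C$, with $k<1$. Multiplying by $m|t|^{m-1}$ gives an inequality of the same form in $t$. By Lemma 5, $dF$ has a limit $M$ at $t=0$. Radial integration gives
$$f(t)=(t^m,M(t^m))+o(|t|^m).$$

The graph of $M$ belongs to $E_p$. Every line through $p$ not tangent to it is positively transverse to it, and so has intersection number $m$. Therefore $f$ is a curve, and $T(s)$ is the line tangent to the graph of $M$. This is Sikorav's definition of the dual.

*Step 3: the complex structure.* On $S\setminus\Sigma$, pull back the structures $j_\Pi$. Near $s\in\Sigma$, the tangent planes converge to a nonvertical plane, so $t$ is quasiconformal for this complex structure. A punctured neighbourhood of $s$ is therefore conformally a punctured disc, and the structure extends over $s$.

The Gauss map is continuous at $s$ and pseudoholomorphic off $s$. By removal of singularities, as in [S, 2.C], it is smooth. Its projection $f$ is thus an $E$-map. ∎

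### Proof of Theorem B(2)

We use Gromov compactness for uniformly convergent continuous almost complex structures [IS1, Theorem 1]. We also use these results for Lipschitz $J$ from [IS2, §1 and Theorems A, B, D]:

- A nonconstant germ has an expansion $u(t)=u(0)+vt^\mu+o(|t|^\mu)$ with $v\ne0$, in coordinates where $J(u(0))$ is standard.
- Distinct curves have isolated positive intersections, with index one exactly in the transverse case.
- The genus formula holds, with positive contributions from singular points.

It follows that $J$-lines are embedded spheres and that two distinct lines meet exactly once, transversally.

Approximate $J$ uniformly by smooth tame structures. Gromov's theorem [G] and compactness give a $J$-line through any two points, since the degree one class cannot split. Compactness also shows that the set of $J$-lines is compact in the Hausdorff metric. Joining and intersecting have closed graphs and compact targets, so they are continuous. Thus the lines form a plane. We orient them by $J$.

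A $J$-holomorphic map not contained in a line is positive. By the expansion, a line through $u(0)$ has intersection number $\mu$ unless its tangent plane is $\mathbb Cv$. At most one line has that tangent plane. By the remark after (2), the map is a curve. ∎

### Proof of the Corollary

Part (2) follows from Lemma 4 and Step 1 above.

For (1), every line contains a point $q\notin f(S)$. The map $\varphi=\pi_qf:S\to S^2$ has degree $d$, and its fibres have at most $d$ points. It suffices to show that its local degrees are positive.

Count the points of nonzero local degree in each fibre. This count is bounded and lower semicontinuous, so it is locally constant on a dense open set $\Omega$. Over $\Omega$, these points form continuous local sections. By invariance of domain their local degrees are $\pm1$. The degrees add up to $d$, so every point over $\Omega$ has local degree $+1$.

A finite-to-one map of a compact disc cannot lower dimension, by Hurewicz's theorem. So the image of every neighbourhood of a point $s$ has interior and meets $\Omega$. Computing $\deg_s\varphi$ over such a nearby value gives $\deg_s\varphi\ge1$. Now apply Theorem B(1). ∎

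## 6. Translation planes

Let $H:\mathbb C\to\mathbb C$ be bounded, with
$$|H(a)-H(b)|<|a-b|\qquad(a\ne b).\tag{5}$$
Put $M_az=az+H(a)\bar z$. Then $\det(M_a-M_b)>0$ for $a\ne b$. For $z\ne0$, the map $a\mapsto M_az$ is injective. It is onto because it is a bounded perturbation of $a\mapsto az$.

So the graphs of the $M_a$, together with the vertical plane, form a compact family of 2-planes partitioning $\mathbb R^4\setminus\{0\}$. The translates of such a family are the affine lines of a compact projective plane [CPP, §64]. Call it $P_H$. Its affine lines are
$$w=M_az+b\qquad\text{and}\qquad z=c.$$

Let $W$ be the line at infinity and $Y\in W$ the common point of the vertical lines. Orient vertical lines by $w$. Then the other affine lines are oriented by $z$, and $W$ is oriented by $a$. At affine points, intersection numbers are the local degrees of $w-M_az$ and of $z$.

### Proof of Theorem C(1)

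Let $H\not\equiv0$ be compactly supported and $k$-Lipschitz, with $k<1$. If $P_H$ were Desarguesian, the $M_a$ would form an affine space of matrices, and $H$ would be affine. Otte [O] proved that smooth projective translation planes are classical. So $P_H$ cannot be made smooth.

We use the hodograph method, taking the slope $\zeta$ as parameter. The form $\zeta\,dz+H(\zeta)\,d\bar z$ is closed exactly when
$$z_{\bar\zeta}-H_{\bar\zeta}\,\overline{z_{\bar\zeta}}=-H_\zeta\,\overline{z_\zeta}.$$
Since $|H_\zeta|+|H_{\bar\zeta}|\le k$, this can be written $z_{\bar\zeta}=B(\zeta)z_\zeta$. Here $B$ is real linear, measurable and compactly supported, with $\|B\|\le k$.

Let $\mathcal C$ and $\mathcal S$ be the Cauchy and Beurling transforms. For $r>2$ close to $2$, the contraction principle solves
$$\phi=B\big((d-1)\zeta^{d-2}+\mathcal S\phi\big)$$
in $L^r(\mathbb C)$. Put $z=\zeta^{d-1}+\mathcal C\phi$, and define $w$ by $dw=M_\zeta\,dz$.

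Near infinity, $z$ and $w$ are holomorphic, with poles of orders $d-1$ and $d$. So $f=(z,w)$ extends continuously to $S^2$, with $f(\infty)=Y$.

The map $z$ is quasiregular. So is each $w-M_az$, because its differential is $(M_\zeta-M_a)\,dz$ and both factors have bounded distortion. These maps are nonconstant, hence branched. Thus $f$ is positive on $\mathbb C$, and all lines have finite preimages.

A nonvertical affine line has total intersection number $d$. A vertical line has total $d-1$ on $\mathbb C$. By (1), vertical lines have intersection number $1$ at $\infty$, and $W$ has intersection number $d$ there. So $f$ is positive with a unique tangent at $\infty$.

At a finite $\zeta_0$, choose a quasiconformal chart $t$ with $z-z(\zeta_0)=t^m$. Then $dw=M_{\zeta(t)}\,d(t^m)$ is continuous, so
$$w-w(\zeta_0)=M_{\zeta_0}(t^m)+o(|t|^m).$$
All lines through $f(\zeta_0)$ with slope other than $\zeta_0$ have intersection number $m$. Hence $f$ is a curve of degree $d$. ∎

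### Proof of Theorem C(2)

Take $H(\zeta)=-\zeta^3/3$ for $|\zeta|\le1$, and $H(\zeta)=-(\zeta/|\zeta|)^3/3$ otherwise. Since $\|dH\|<1$ off the unit circle, (5) holds. Consider the graph of
$$F(z)=\frac{2z^2}{3|z|}+\frac{z^2}{2},\qquad F(0)=0.$$
Its leading term is modelled on the homogeneous singular solution of Lacombe and Lamy [LL].

For $z\ne0$, direct calculation gives $dF=M_{\zeta(z)}$, where $\zeta(z)=z+z/|z|$ is injective. So $u=F-M_az$ is an orientation-preserving local diffeomorphism off at most two points.

Such a continuous map is branched. Indeed, its fibres are countable, so there are arbitrarily small circles about any $z_0$ on which $u\ne u(z_0)$. All but at most two values near $u(z_0)$ have exactly $N$ preimages inside such a circle, where $N$ is the winding number. It follows that $N\ge1$, and that $u(z_0)$ has at most $N+2$ preimages inside.

The graph is therefore positive. At $z\ne0$ its only tangent has slope $\zeta(z)$, which has no limit as $z\to0$. ∎

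### Proof of Theorem C(3)

Call a circle $|\zeta-c|=r$ *null* if on it
$$H(\zeta)=\text{const}+\frac{(\zeta-c)^2}{2r}.$$

**Lemma 6.** *There is a bounded $H$ satisfying (5) such that every open disc contains a null circle.*

*Proof.* Define
$$K(\rho e^{i\theta})=\begin{cases}\frac12\rho^2e^{2i\theta}&\rho\le1,\\ \frac12(2-\rho)e^{2i\theta}&1\le\rho\le2,\\0&\rho\ge2.\end{cases}$$
Off the unit circle, $K$ is locally Lipschitz with constant less than one.

Let $(U_j)$ be a countable base of discs, and put $H_1=0$. Suppose $H_j$ is continuous, compactly supported, and locally Lipschitz with constant less than one off a finite union $C_j$ of null circles. Then it satisfies (5). By compactness of its support,
$$\eta_j=\inf_{|a-b|\ge1/j}\big(|a-b|-|H_j(a)-H_j(b)|\big)>0.$$

Choose a closed disc $|\zeta-c|\le R$ in $U_j\setminus C_j$ on which $H_j$ is $k$-Lipschitz, with $k<1$. Let $\lambda$ collapse $|\zeta-c|\le2r$ to $c$, stretch the remaining annulus linearly along radii onto the disc, and be the identity outside. Put
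$$H_{j+1}(\zeta)=H_j(\lambda(\zeta))+rK((\zeta-c)/r).$$

Take $r$ so small that
$$\frac{kR}{R-2r}<1,\qquad \|H_{j+1}-H_j\|_\infty\le2^{-j-2}\min(1,\eta_1,\dots,\eta_j).$$
The inductive hypothesis then holds with the new null circle $|\zeta-c|=r$. The values on $C_j$ are unchanged.

The uniform limit $H$ keeps all these null circles. Since $\|H-H_j\|_\infty\le\eta_j/4$ for every $j$, it satisfies (5). ∎

**Lemma 7.** *Let $\beta$ be a locally injective $C^1$ loop with $\beta'(\theta)=\rho(\theta)e^{i\alpha\theta}$, where $\alpha>0$ and $\rho:\mathbb R\to\mathbb R$ is continuous. Then $\tau(\beta)\le\alpha$.*

*Proof.* Choose $\varepsilon<\pi/\alpha$ such that $\beta(v)\ne\beta(u)$ for $0<v-u\le\varepsilon$. Let $\Theta(u,v)$ be a continuous argument of $\beta(v)-\beta(u)$ on this strip.

The set $A=\{\rho\ne0\}$ is dense and $2\pi$-periodic. For each $u\in A$ there is an integer $k(u)$ such that, for $u'<v'$ near $u$,
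$$\pi k(u)+\alpha u'<\Theta(u',v')<\pi k(u)+\alpha v'.$$

We show that $k$ is nonincreasing. Take $u<v$ in $A$ with $v-u\le\varepsilon$, and set
$$\psi_1(t)=\Theta(u,t)-\alpha t,\qquad \psi_2(t)=\Theta(t,v)-\alpha t.$$
Whenever $\psi_i(t)\in\pi\mathbb Z$, the vector $\beta'(t)$ is a real multiple of the chord, so $\psi_i'(t)=-\alpha$. Neither function can therefore reach a multiple of $\pi$ from below.

We have $\psi_1<\pi k(u)$ near $u$, hence also at $v$. Thus
$$\psi_2(u)=\psi_1(v)+\alpha(v-u)<\pi(k(u)+1).$$
This bound for $\psi_2$ persists on $[u,v)$. Near $v$ we have $\psi_2>\pi k(v)$. Hence $k(v)\le k(u)$.

Finally,
$$2\pi\tau(\beta)=2\pi\alpha+\pi\big(k(u+2\pi)-k(u)\big)\le2\pi\alpha.\qquad∎$$

Now take $H$ from Lemma 6, and suppose $f$ is a curve in $P_H$. By Theorem A, outside a closed discrete set we have $m=n=1$, $f(s)\notin W$ and $Y\notin T(s)$.

On this complement, the slope $\zeta$ of $T(s)$ is an oriented local coordinate. This is Lemma 3, applied to $f^*$ and the dual point $W$. Restrict to a $\zeta$-disc on which $z\circ f$ is injective, and write this function as $z(\zeta)$. The disc contains a null circle $|\zeta-c|=r$. Put $z_0=z(c)$, and write the tangents as
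$$T(\zeta):\quad w=b(\zeta)+M_\zeta(z-z_0).$$

The function $b$ is the projection of $f^*$ from the dual point $\{z=z_0\}$. By Lemma 3 and biduality, it has local degree $2$ at $c$ and $1$ elsewhere. So $\beta(\theta)=b(c+re^{i\theta})$ is locally injective. Shrinking the circle and using (3) gives
$$\tau(\beta)=2.$$

On the other hand, let $\tilde z$ be the $z$-coordinate of $T(\zeta)\cap T(\zeta')$. Then
$$b(\zeta')-b(\zeta)=(M_{\zeta'}-M_\zeta)(z_0-\tilde z).$$
By Lemma 2 for $f^*$ and biduality, $\tilde z\to z(\zeta)$ as $\zeta'\to\zeta$. So $\beta$ is $C^1$. With $\xi=z_0-z(c+re^{i\theta})$,
$$\beta'(\theta)=ir\big(e^{i\theta}\xi+e^{2i\theta}\bar\xi\big)=2ir\operatorname{Re}\big(e^{-i\theta/2}\xi\big)\,e^{3i\theta/2}.$$

Lemma 7, applied to $\beta/i$, gives $\tau(\beta)\le3/2$. This is a contradiction. So $P_H$ contains no curve, and by Lemma 4 it contains no closed oval. ∎
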